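\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\Vop}{\mathbb{V}}
\newcommand{\Wop}{\mathbb{W}}
\newcommand{\Hop}{\mathbb{H}}
\newcommand{\Sop}{\mathbb{S}}
\newcommand{\Puop}{\mathbb{P}_\mathbb{U}}
\newcommand{\refl}{\operatorname{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\zero}{\mathit{0}}
\newcommand{\one}{\mathit{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Hereditary epimorphism-surjectivity]{Semilinear De Morgan monoids and hereditary epimorphism-surjectivity}
\author{Claude}
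\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wannenburg and Raftery showed that epimorphisms are surjective in every variety of negatively generated semilinear De Morgan or Dunn monoids. We extend this theorem and settle the question of its converse. A variety of semilinear Dunn monoids has surjective epimorphisms in all of its subvarieties iff its members are negatively generated. The same equivalence holds for varieties of semilinear De Morgan monoids that have no infinite simple member, and for those that satisfy $x^3=x^4$. It fails for $x^4=x^5$: there are $2^{\aleph_0}$ such varieties that contain all negatively generated semilinear De Morgan monoids, contain other algebras too, and have surjective epimorphisms in all subvarieties. No variety of semilinear De Morgan monoids is maximal with the last property. Along the way, we prove that every variety of semilinear commutative residuated lattices with surjective epimorphisms satisfies $x^n=x^{n+1}$ for some $n$.
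\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. One is to find new varieties of semilinear De Morgan monoids in which epimorphisms are surjective and remain so in every subvariety. The other is to identify the circumstances in which no new ones exist. We say that a variety has the \emph{ES property} if its epimorphisms are surjective, and the \emph{hereditary ES property} if all of its subvarieties have the ES property.

Both notions have a logical meaning. De Morgan monoids algebraize the relevance logic $\mathbf{R^t}$, and Dunn monoids algebraize its negation-free fragment. The ES property corresponds to the infinite Beth property \cite{BH06}. Its hereditary form therefore says that implicit definitions can be made explicit in every axiomatic extension of a logic.

The hereditary ES property was established for Sugihara monoids in \cite{BMR17}. In \cite{MRW21}, it was proved for varieties of finite depth whose members are \emph{negatively generated}, i.e., generated by elements below the neutral element $e$. Wannenburg and Raftery \cite{WR24} then replaced finite depth by semilinearity. They showed that the negatively generated semilinear De Morgan monoids form a locally finite variety, called $\cl{N}$ below, which has the hereditary ES property. They proved the same for Dunn monoids, where the corresponding variety is the class $\cl{GSM}$ of generalized Sugihara monoids. The plain ES property is known to be possible without negative generation \cite{WR24,FG22}, but all of these hereditary results assume it. The natural conjecture is that $\cl{N}$ and $\cl{GSM}$ are the largest semilinear varieties of their kinds with the hereditary ES property.

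We prove this conjecture for Dunn monoids, with no further hypothesis (Theorem~\ref{thm:dunn}). For De Morgan monoids, we prove it among the varieties with no infinite simple member, and among those satisfying $x^3=x^4$ (Theorem~\ref{thm:converse}). Both results rest on a theorem of wider scope: in any variety of semilinear commutative residuated lattices, with or without involution, the ES property forces an equation $x^n=x^{n+1}$ (Theorem~\ref{thm:potent}). For earlier restrictions on Beth's property in semilinear logics, see Montagna \cite{Mon06} and \cite[Thm.~6.21]{WR24}.

In general, however, the conjecture is false for De Morgan monoids, and the main theorem of \cite{WR24} can be strengthened. To each variety $\cl{L}$ of semilinear De Morgan monoids containing the four-element chain $\alg{C}_4$ we attach a variety $\Wop(\cl{L})\supseteq\cl{N}$, and we show that it inherits the hereditary ES property from $\cl{L}$ (Corollary~\ref{cor:W}). The theorem of \cite{WR24} is the case $\cl{L}=\Vop(\alg{C}_4)$. Other choices of $\cl{L}$ give $2^{\aleph_0}$ proper extensions of $\cl{N}$ with the hereditary ES property, all satisfying $x^4=x^5$ (Theorem~\ref{thm:continuum}). Moreover, every variety of semilinear De Morgan monoids with the hereditary ES property can be enlarged further (Theorem~\ref{thm:nomax}). We do not classify all of these varieties. Our criteria leave open the ones that have infinite simple members and contain a chain that is not `split' (Definition~\ref{def:split}), and we give no general description of the simple algebras that can occur.

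The key to the necessary conditions is that, in a totally ordered monoid, the square of an element determines its cube. In a tower of cube roots, the squares therefore generate an epic subalgebra, and a growth estimate shows that this subalgebra is proper. The new varieties come from infinite simple chains that encode bi-infinite binary words. When the word is uniformly recurrent, any part of the chain that a subalgebra misses can be moved inside an ultrapower. The use of bi-infinite words to build varieties of residuated lattices goes back to Galatos \cite{Gal05}. The threshold between $x^3=x^4$ and $x^4=x^5$ has a precedent in Hor\v{c}\'{\i}k's count of the minimal varieties of semilinear commutative residuated lattices \cite{Hor12}.

\section{Conventions}

We write $\omega$ for the set of non-negative integers and $A$ for the universe of an algebra $\alg{A}$. The operators $\Hop$, $\Sop$, $\Puop$ and $\Vop$ form homomorphic images, subalgebras, ultraproducts and generated varieties. The abbreviation [F]SI means `[finitely] subdirectly irreducible', and trivial algebras count as FSI. By \emph{J\'onsson's Theorem} \cite{Jon95}, the FSI members of a congruence distributive variety $\Vop(\cl{L})$ lie in $\Hop\Sop\Puop(\cl{L})$.

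A totally ordered algebra is called a \emph{chain}. Throughout, $\U$ is a fixed non-principal ultrafilter over $\omega$. Numbered references to \cite{WR24} follow its arXiv version.

\section{Epimorphisms}

Let $\cl{K}$ be a variety. A subalgebra $\alg{B}$ of $\alg{A}\in\cl{K}$ is \emph{$\cl{K}$-epic} if any two homomorphisms $g,h\colon\alg{A}\to\alg{C}\in\cl{K}$ that agree on $B$ are equal. By subdirect decomposition, it is enough to test this for SI algebras $\alg{C}$. The ES property for $\cl{K}$ says that no member of $\cl{K}$ has a $\cl{K}$-epic proper subalgebra.

A variety has \emph{EDPM} if it is congruence distributive and its FSI members form a universal class. This condition passes to subvarieties.

\begin{theorem}[{Campercholi \cite[Thm.~6.8]{Cam18}}]\label{thm:camp}
A congruence permutable variety $\cl{K}$ with EDPM has the ES property, provided that none of its FSI members has a $\cl{K}$-epic proper subalgebra.
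\end{theorem}

\begin{definition}
An algebra $\alg{A}$ is \emph{balanced} if it has no $\Vop(\alg{A})$-epic proper subalgebra.
\end{definition}

\begin{lemma}\label{lem:balanced}
A congruence permutable variety with EDPM has the hereditary ES property iff all of its FSI members are balanced. Consequently, within such a variety, the join of two subvarieties with the hereditary ES property has that property as well.
\end{lemma}

\begin{proof}
Necessity is clear. If a subvariety $\cl{L}$ lacks the ES property, then some FSI $\alg{A}\in\cl{L}$ has an $\cl{L}$-epic proper subalgebra, by Theorem~\ref{thm:camp}. That subalgebra is also $\Vop(\alg{A})$-epic. For the last claim, J\'onsson's Theorem places each FSI member of the join in one of the two subvarieties.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\alg{B}$ be $\Vop(\alg{A})$-epic in $\alg{A}$, and let $q$ be a homomorphism from $\alg{A}$ onto a balanced algebra $\alg{C}$. Then $q[B]=C$.
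\end{lemma}

\begin{proof}
Suppose two homomorphisms from $\alg{C}$ into a member of $\Vop(\alg{C})$ agree on $q[B]$. Their composites with $q$ agree on $B$, so they are equal. As $q$ is surjective, the two homomorphisms are equal. Thus, $q[B]$ is $\Vop(\alg{C})$-epic in $\alg{C}$.
\end{proof}

\section{Residuated Structures}

The background for this section can be found in \cite{GJKO07} and \cite[Sec.~4]{WR24}.

An \emph{RL} (commutative residuated lattice) is a lattice with a commutative monoid operation $\cdot$, called \emph{fusion}, a neutral element $e$, and an operation $\to$ such that $xy\le z$ iff $y\le x\to z$. An \emph{IRL} has, in place of $\to$, a unary operation $\neg$ such that $\neg\neg x=x$ and
\begin{equation}\label{eq:inv}
xy\le z\iff \neg z\cdot y\le\neg x.
\end{equation}
It becomes an RL when we set $x\to y=\neg(x\cdot\neg y)$. With $f=\neg e$, it satisfies $xy\le f$ iff $x\le\neg y$. In any [I]RL we write $x^*=x\to e$. Then $x\le x^{**}$ and $x^{***}=x^*$. Also, $x\to x$ is an idempotent upper bound of $e$. If $e\le x$, then $x\to x\le x$, with equality when $x$ is idempotent.

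Varieties of [I]RLs are congruence permutable and have EDPM and the congruence extension property. An [I]RL is \emph{semilinear} if it is a subdirect product of chains. The FSI semilinear [I]RLs are exactly the chains.

A \emph{Dunn monoid} is a distributive RL satisfying $x\le x^2$, and a \emph{De Morgan monoid} is a distributive IRL satisfying the same law. An idempotent De Morgan monoid is a \emph{Sugihara monoid}; it is \emph{odd} if $e=f$. The elements of $A^-=\{x\in A:x\le e\}$ are called \emph{negative}.

In a Dunn or De Morgan monoid, the negative elements are idempotent. The congruences correspond bijectively to the \emph{deductive filters}, i.e., the lattice filters $F$ that contain $e$. Here $x/F\le y/F$ iff $x\to y\in F$, and
\begin{equation}\label{eq:cong}
x/F=y/F\iff cx=cy\text{ for some negative }c\in F.
\end{equation}
In particular, a congruence is determined by the negative elements that it identifies with $e$. The algebra is simple iff exactly one element lies strictly below $e$.

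We need two constructions. The \emph{reflection} $\refl(\alg{D})$ of a totally ordered RL $\alg{D}$ is an IRL on the chain $\zero<D<D'<\one$, where $D'$ is an inverted copy of $D$ (see \cite{Mey73,GR04}). The involution exchanges $d$ with $d'$ and $\zero$ with $\one$. Fusion extends that of $\alg{D}$ by the rules
\[
c\cdot d'=(c\to d)',\qquad c'\cdot d'=\one,\qquad x\cdot\zero=\zero,\qquad x\cdot\one=\one\ \ (x\ne\zero),
\]
where $c,d\in D$. Then $\alg{D}$ is a subalgebra of the RL-reduct of $\refl(\alg{D})$. If $\alg{D}$ is a Dunn monoid, then $\refl(\alg{D})$ is a De Morgan monoid. The reflection of a trivial RL is $\alg{C}_4$.

Secondly, let $\alg{S}$ be an odd Sugihara chain and $\alg{E}$ a De Morgan monoid. The \emph{rigorous extension} $\alg{S}[\alg{E}]$ is the De Morgan monoid obtained by putting $\alg{E}$ in the place of the neutral element of $\alg{S}$, with $sx=s$ for $s\in S\setminus\{e\}$ and $x\in E$ \cite[Def.~7.17]{WR24}.

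\begin{lemma}[{\cite[Thms.~7.8, 7.20, Cor.~7.21]{WR24}}]\label{lem:constr}
Let $\alg{D}$ be a Dunn chain, $\alg{E}$ a De Morgan monoid and $\alg{S}$ an odd Sugihara chain.
\begin{enumerate}
\item If $\alg{C}$ is a subalgebra of $\alg{D}$, then $\refl(\alg{C})$ is a subalgebra of $\refl(\alg{D})$. If $\alg{C}\in\Hop\Sop(\alg{D})$, then $\refl(\alg{C})\in\Hop\Sop(\refl(\alg{D}))$.
\item Each homomorphism $\alg{E}\to\alg{C}$ extends to a homomorphism $\alg{S}[\alg{E}]\to\alg{S}[\alg{C}]$ that fixes $S\setminus\{e\}$ pointwise.
\item If $\alg{C}\in\Hop\Sop\Puop(\alg{E})$, then $\alg{S}[\alg{C}]\in\Hop\Sop\Puop(\alg{S}[\alg{E}])$.
\end{enumerate}
\end{lemma}

In any De Morgan monoid, we put $\one=f^2$ and $\zero=\neg(f^2)$. This agrees with the notation for reflections.

\begin{lemma}[{\cite{MRW19}; see \cite[Thms.~4.5, 7.3, 7.15, 7.19]{WR24}}]\label{lem:core}
Let $\alg{A}$ be a non-idempotent De Morgan chain. Then $\zero<e<f<\one$, and the interval $[\zero,\one]$ is the universe of a subalgebra $\alg{A}^\circ$. In $\alg{A}^\circ$, we have $x\cdot\one=\one$ and $x\to\zero=\zero$ whenever $x\ne\zero$. The quotient $\alg{S}$ of $\alg{A}$ by the filter $\{x:x\ge\zero\}$ is an odd Sugihara chain, and $\alg{A}\cong\alg{S}[\alg{A}^\circ]$.
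\end{lemma}

The results that we take as our starting point are as follows.

\begin{theorem}\label{thm:known}\
\begin{enumerate}
\item \textup{\cite[Thm.~8.5]{BMR17}} The variety of Sugihara monoids has the hereditary ES property.
\item \textup{\cite[Thms.~6.11, 6.17]{WR24}} The negatively generated semilinear Dunn monoids form a variety $\cl{GSM}$ of idempotent algebras, which has the hereditary ES property.
\item \textup{\cite[Thms.~7.22, 7.24, Cor.~7.23]{WR24}} The negatively generated semilinear De Morgan monoids form a locally finite variety $\cl{N}$, which has the hereditary ES property. It is generated by the Sugihara chains and the algebras $\alg{S}[\refl(\alg{D})]$, where $\alg{S}$ is an odd Sugihara chain and $\alg{D}$ is a chain in $\cl{GSM}$.
\end{enumerate}
\end{theorem}

\section{Potency}

In this section we do not assume the law $x\le x^2$. An algebra or variety is \emph{potent} if it satisfies $x^n=x^{n+1}$ for some $n\in\omega$.

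\begin{lemma}\label{lem:cube}
Every semilinear [I]RL satisfies $x^2=y^2\Longrightarrow x^3=y^3$.
\end{lemma}

\begin{proof}
We may work in a chain and assume that $x\le y$. Then $x^2\le xy\le y^2$, so $xy=y^2$. Hence $x^3=xy^2=(xy)y=y^3$.
\end{proof}

Let $a$ be an element of a totally ordered IRL, with $a^n\ne a^{n+1}$ for all $n\in\omega$. Let $\sqsubseteq$ denote $\le$ if $e<a$, and $\ge$ if $a<e$. Then fusion preserves $\sqsubseteq$, we always have $x\sqsubseteq ax$, and $a^m\sqsubseteq a^n$ iff $m\le n$. For $j\in\Z$, define
\[
x\preccurlyeq_j y\iff
\begin{cases}
a^jx\sqsubseteq y&\text{if }j\ge0;\\
x\sqsubseteq a^{-j}y&\text{if }j\le0.
\end{cases}
\]
Clearly, $x\preccurlyeq_j y$ implies $x\preccurlyeq_i y$ for all $i\le j$. Call $x$ \emph{stable} if $ax=x$.

\begin{lemma}\label{lem:steps}\
\begin{enumerate}
\item $a^m\preccurlyeq_j a^n$ iff $j\le n-m$.
\item If $x\preccurlyeq_i y$ and $u\preccurlyeq_j v$, then $xu\preccurlyeq_{i+j}yv$.
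\item If $x\preccurlyeq_j y$ and both $x$ and $y$ are stable, then $x\sqsubseteq y$.
\item If $x\preccurlyeq_j y$ and neither $x$ nor $y$ is stable, then $\neg y\preccurlyeq_{j-1}\neg x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (iii) are immediate, as is (ii) when $i,j\ge0$ or $i,j\le0$. Suppose that $j<0<i$. If $i+j\ge0$, then $a^{i+j}xu\sqsubseteq a^ixv\sqsubseteq yv$. Otherwise, $xu\sqsubseteq a^{-j}xv\sqsubseteq a^{-i-j}yv$. By symmetry, this proves (ii).

For (iv), note that \eqref{eq:inv} and the totality of the order give
\[
a^ku\le v\iff a^k\cdot\neg v\le\neg u
\qquad\text{and}\qquad
v<a^ku\iff\neg u<a^k\cdot\neg v.
\]
If $e<a$ and $j\ge0$, or if $a<e$ and $j\le0$, then the first equivalence yields $\neg y\preccurlyeq_j\neg x$, which suffices. If $e<a$ and $j<0$, then $x<ax\le a^{1-j}y$, so $\neg y<a^{1-j}\cdot\neg x$, as required. Finally, let $a<e$ and $j>0$. Then $y\le a^jx\le a^{j-1}x$. Here $y\ne a^{j-1}x$, because $y$ is not stable. So $\neg x<a^{j-1}\cdot\neg y$, as required.
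\end{proof}

\begin{theorem}\label{thm:potent}
Every variety of semilinear RLs or IRLs with the ES property is potent.
\end{theorem}

\begin{proof}
Let $\cl{K}$ be a variety of semilinear [I]RLs that is not potent. For each $n$, some chain in $\cl{K}$ violates $x^n=x^{n+1}$. An ultraproduct of these is a chain $\alg{A}\in\cl{K}$ with an element $a$ such that $a^n\ne a^{n+1}$ for all $n$. Let $\alg{M}$ be $\alg{A}$ in the involutive case, and $\refl(\alg{A})$ otherwise. We apply Lemma~\ref{lem:steps} to $a$ in $\alg{M}$.

Let $Q$ be the additive group of all rationals $i/3^k$, where $i\in\Z$ and $k\in\omega$. For $r\in Q$, say that a sequence $x\in M^\omega$ \emph{has slope} $r$ if there are $c\in\omega$ and $Y\in\U$ such that
\[
x_m\preccurlyeq_{\,r(3^n-3^m)-c}\,x_n\quad\text{for all }m,n\in Y.
\]
The subscript is an integer once $m$ and $n$ are large, and we always take $Y$ to consist of such numbers. Note that both $m<n$ and $n<m$ are allowed. The condition depends only on $x/\U$. Let $T$ be the set of elements of $\alg{M}^\omega/\U$ that have a slope in $2Q$.

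We claim that $T$ is a subuniverse. It is closed under $\wedge$ and $\vee$, because the ultrapower is a chain. Constant sequences have slope $0$, and slopes add under fusion, by Lemma~\ref{lem:steps}(ii). Now let $x$ have slope $r$. If $x_n$ is stable for $\U$-almost all $n$, then $x$ is constant on a set in $\U$, by Lemma~\ref{lem:steps}(iii), so $\neg x$ has slope $0$. Otherwise, $\neg x$ has slope $-r$, by Lemma~\ref{lem:steps}(iv). This proves the claim.

For $k\in\omega$, let $z_k\in A^\omega/\U$ be represented by a sequence whose $n$th term is $a^{3^{n-k}}$ for all $n\ge k$. Then $z_k=z_{k+1}^3$. By Lemma~\ref{lem:steps}(i), $z_k^2$ has slope $2/3^k$, so $z_k^2\in T$. If $z_0$ has slope $r$, then the same lemma bounds $(r-1)(3^n-3^m)$ from above for all $m,n$ in an infinite set, so $r=1$. As $1\notin2Q$, we have $z_0\notin T$.

Let $\alg{C}$ and $\alg{B}$ be the subalgebras of $\alg{A}^\omega/\U$ generated by $\{z_k:k\in\omega\}$ and $\{z_k^2:k\in\omega\}$, respectively. Then $\alg{C}\in\cl{K}$, and $\alg{B}$ is a proper subalgebra of $\alg{C}$, because $B\subseteq T$. Suppose that $g,h$ are homomorphisms from $\alg{C}$ into a member of $\cl{K}$, agreeing on $B$. For each $k$, we have $g(z_{k+1})^2=h(z_{k+1})^2$, whence $g(z_k)=h(z_k)$, by Lemma~\ref{lem:cube}. So $g=h$, and $\cl{K}$ lacks the ES property.
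\end{proof}

As all constant sequences have slope $0$, the proof also works when further constants, such as bounds, are added to the signature.

\section{Semilinear Dunn Monoids}

We begin with finite algebras. The first lemma serves for both signatures.

\begin{lemma}\label{lem:finite}
Let $\cl{K}$ be a variety of semilinear Dunn or De Morgan monoids with the hereditary ES property. Then every finite chain in $\cl{K}$ is negatively generated.
\end{lemma}

\begin{proof}
Let $\alg{A}$ be a counterexample of least size, and let $\alg{B}$ be the proper subalgebra generated by $A^-$. We show that $\alg{B}$ is $\Vop(\alg{A})$-epic, which is a contradiction.

Let $g,h\colon\alg{A}\to\alg{C}$ agree on $B$, where $\alg{C}\in\Vop(\alg{A})$ is SI. By J\'onsson's Theorem, $\alg{C}$ is a chain with $|C|\le|A|$. As $g$ and $h$ agree on $A^-$, they have the same kernel. If they are injective, then both are order isomorphisms between the same two finite chains, so $g=h$.

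Otherwise, the image of $g$ is negatively generated, by minimality. Its negative elements are those of $g[A^-]$, so $g[A]=g[B]$. Given $x\in A$, choose $b\in B$ with $g(x)=g(b)$. Then $h(x)=h(b)=g(b)=g(x)$.
\end{proof}

There are two Dunn monoids on the chain $\bot<e<u<\top$. We denote by $\alg{P}_4$ the one with $u^2=u$, which appears in \cite[Ex.~6.15]{WR24}. The one with $u^2=\top$ is the RL-reduct $\alg{C}_4^+$ of $\alg{C}_4$. In both of them, $\{\bot,e,\top\}$ is a subuniverse, so neither is negatively generated.

\begin{lemma}\label{lem:four}
If a potent Dunn chain $\alg{A}$ is not negatively generated, then $\Hop\Sop(\alg{A})$ contains $\alg{P}_4$ or $\alg{C}_4^+$.
\end{lemma}

\begin{proof}
If $a>e$, then $a^*<e$. So there is some $a>e$ with $a<a^{**}$, for otherwise $\alg{A}$ would be negatively generated. Put $b=a^*$ and $t=b^*$, so that $t^*=b$ and $a<t$. The interval $[b,t]$ is the class of $e$ modulo the filter $\{x:x\ge b\}$, so it is a subuniverse. Its greatest element $t$ is therefore idempotent.

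Let $\alg{E}$ be the quotient of this subalgebra by its deductive filter $F=\{x:b<x\le t\}$. The extrema of $\alg{E}$ are $\bot=b/F$ and $\top=t/F$, and $\bot$ is the only element strictly below $e$. We claim that $e<a/F<\top$. The first inequality holds because $a^*\notin F$. If the second fails, then $ct=ca$ for some negative $c>b=t^*$, by \eqref{eq:cong}. But then $e<ct$, so $t\le ct^2=ct=ca\le a$, a contradiction.

If $\alg{E}$ has an idempotent strictly between $e$ and $\top$, call it $u$; then $u\to u=u$. If not, then some power of $a/F$ is $\top$, by potency, and we let $u$ be the greatest power of $a/F$ below $\top$. In that case $u^2=\top$, and $u\to u=e$, because $u\to u$ is an idempotent in $[e,u]$.

In both cases, $\{\bot,e,u,\top\}$ is closed under fusion. It is closed under $\to$ as well, because $x\to y=\bot$ whenever $x>y$, while $\bot\to x=\top=x\to\top$ and $e\to x=x$. The resulting subalgebra is a copy of $\alg{P}_4$ or of $\alg{C}_4^+$. By the congruence extension property, it lies in $\Hop\Sop(\alg{A})$.
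\end{proof}

\begin{theorem}\label{thm:dunn}
For a variety $\cl{K}$ of semilinear Dunn monoids, the following are equivalent.
\begin{enumerate}
\item $\cl{K}$ has the hereditary ES property.
\item $\cl{K}$ has the ES property and contains neither $\alg{P}_4$ nor $\alg{C}_4^+$.
\item All members of $\cl{K}$ are negatively generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:finite} shows that (i) implies (ii). If (ii) holds, then $\cl{K}$ is potent, by Theorem~\ref{thm:potent}. So its chains are negatively generated, by Lemma~\ref{lem:four}, whence $\cl{K}\subseteq\cl{GSM}$. That (iii) implies (i) is Theorem~\ref{thm:known}(ii).
\end{proof}

\section{Semilinear De Morgan Monoids}

Let $\alg{A}$ be a non-idempotent De Morgan chain. By Lemma~\ref{lem:core}, the set $F=\{x\in A^\circ:x>\zero\}$ is a deductive filter of $\alg{A}^\circ$. We define
\[
\alg{E}_A=\alg{A}^\circ/F\qquad\text{and}\qquad D_A=e/F.
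\]
Thus $D_A$ is an interval, and it is the universe of a Dunn chain $\alg{D}_A$. The class $f/F$ is $\neg D_A=\{\neg d:d\in D_A\}$.

\begin{lemma}\label{lem:parts}
The chain $\alg{E}_A$ is simple and non-idempotent, and the $F$-classes of $\zero$ and $\one$ are singletons. The set $D_A\cup\neg D_A\cup\{\zero,\one\}$ is the universe of a subalgebra isomorphic to $\refl(\alg{D}_A)$. It is all of $A^\circ$ iff $\alg{E}_A\cong\alg{C}_4$.
\end{lemma}

\begin{proof}
In $\alg{E}_A$, the only element strictly below $e$ is $\zero/F$, so $\alg{E}_A$ is simple. For $\zero\ne x\in A^\circ$, we have $x\to\zero=\zero\notin F$. So the class of $\zero$ is a singleton, and therefore so is that of $\one$. In particular, $f/F\ne f^2/F$, so $\alg{E}_A$ is not idempotent.

It follows that $\zero,e,f,\one$ form a copy of $\alg{C}_4$ in $\alg{E}_A$. The set in the statement is the pre-image of this copy. In it, $\zero<D_A<\neg D_A<\one$, and for $c,d\in D_A$ we have $c\cdot\neg d=\neg(c\to d)$ and $\neg c\cdot\neg d=\one$. Together with Lemma~\ref{lem:core}, these are the defining rules of the reflection.
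\end{proof}

\begin{lemma}\label{lem:necessary}
Let $\cl{K}$ be a variety of semilinear De Morgan monoids with the hereditary ES property, and $\alg{A}\in\cl{K}$ a non-idempotent chain. Then $\alg{D}_A$ is negatively generated, and the only finite subalgebra of $\alg{E}_A$ is its copy of $\alg{C}_4$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:potent}, $\alg{D}_A$ is potent. If it is not negatively generated, then $\Hop\Sop(\alg{D}_A)$ contains some $\alg{P}\in\{\alg{P}_4,\alg{C}_4^+\}$, by Lemma~\ref{lem:four}. Then $\refl(\alg{P})\in\cl{K}$, by Lemmas~\ref{lem:parts} and~\ref{lem:constr}(i). The reflection of $\{\bot,e,\top\}$ is a proper subalgebra of $\refl(\alg{P})$ containing all negative elements. This contradicts Lemma~\ref{lem:finite}.

By the same lemma, a finite subalgebra of $\alg{E}_A$ is generated by its negative elements, which are $\zero$ and $e$.
\end{proof}

For the idempotent case of the next proof, compare \cite[Thm.~9.2]{MRW20}.

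\begin{lemma}\label{lem:three}
Let $\alg{E}\not\cong\alg{C}_4$ be a simple non-idempotent De Morgan chain that satisfies $x^3=x^4$. Then $\alg{E}$ has a subalgebra with five or six elements.
\end{lemma}

\begin{proof}
By simplicity, $\zero$ is the only element below $e$, and $\one$ is the only element above $f$. So $yf=\one$ whenever $y>e$, and $y^2=\one$ whenever $y>\neg y$. It therefore suffices to find $u$ with $e<u\le\neg u$ such that $u^2$ and $u\cdot\neg u$ belong to $\{\zero,e,u,\neg u,f,\one\}$, for then this set is a subuniverse.

If some $u$ with $e<u<f$ is idempotent, then $u^2\le f$, so $u\le\neg u$. Also, $u\cdot\neg u=\neg(u\to u)=\neg u$, and we are done.

Otherwise, $\one$ is the only idempotent strictly above $e$, so $y^3=\one$ for all $y>e$. Choose $u$ with $e<u<f$. Replacing $u$ by $\neg u$ if necessary, we may assume that $u\le\neg u$, i.e., $u^2\le f$. Then $w=\neg(u^2)\ge e$ and $(w\wedge u)^3\le wu^2\le f$. This forces $w\wedge u=e$, so $w=e$. Thus $f=u^2\le u\cdot\neg u\le f$.
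\end{proof}

\begin{theorem}\label{thm:converse}
For a variety $\cl{K}$ of semilinear De Morgan monoids, the following are equivalent.
\begin{enumerate}
\item All members of $\cl{K}$ are negatively generated.
\item $\cl{K}$ has the hereditary ES property and is locally finite.
\item $\cl{K}$ has the hereditary ES property and no infinite simple member.
\item $\cl{K}$ has the hereditary ES property and satisfies $x^3=x^4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Then (ii) holds, by Theorem~\ref{thm:known}(iii). A simple member of $\cl{K}$ is generated by its two negative elements, so (iii) holds. The generators of $\cl{N}$ listed in Theorem~\ref{thm:known}(iii) satisfy $x^2=x^3$, so (iv) holds.

Conversely, assume (ii), (iii) or (iv), and let $\alg{A}\in\cl{K}$ be a non-idempotent chain. If $\alg{E}_A\not\cong\alg{C}_4$, then $\alg{E}_A$ has a finite subalgebra with more than four elements. This is clear under (ii) or (iii), and it follows from Lemma~\ref{lem:three} under (iv). So, by Lemma~\ref{lem:necessary}, $\alg{E}_A\cong\alg{C}_4$ and $\alg{D}_A\in\cl{GSM}$. By Lemmas~\ref{lem:core} and~\ref{lem:parts}, $\alg{A}$ has the form $\alg{S}[\refl(\alg{D}_A)]$, so $\alg{A}\in\cl{N}$. The idempotent chains belong to $\cl{N}$ too, so $\cl{K}\subseteq\cl{N}$.
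\end{proof}

We turn to sufficient conditions that allow $\alg{E}_A$ to be larger than $\alg{C}_4$.

\begin{definition}\label{def:split}
A non-idempotent De Morgan chain $\alg{A}$ is \emph{split} if all $F$-classes of $\alg{A}^\circ$, other than $D_A$ and $\neg D_A$, are singletons.
\end{definition}

By Lemma~\ref{lem:parts}, $\alg{A}$ is split whenever $\alg{E}_A\cong\alg{C}_4$. If $\alg{A}$ is simple, then it is split, with $\alg{E}_A\cong\alg{A}$ and $\alg{D}_A$ trivial. The next lemma isolates an argument from the proof of \cite[Thm.~7.24]{WR24}.

\begin{lemma}\label{lem:rigorous}
If $\alg{E}$ is a balanced De Morgan monoid and $\alg{S}$ an odd Sugihara chain, then $\alg{S}[\alg{E}]$ is balanced.
\end{lemma}

\begin{proof}
Let $\alg{B}$ be $\Vop(\alg{S}[\alg{E}])$-epic in $\alg{S}[\alg{E}]$. Collapsing $\alg{E}$ to a point gives a homomorphism onto $\alg{S}$, by Lemma~\ref{lem:constr}(ii). So $S\setminus\{e\}\subseteq B$, by Lemma~\ref{lem:onto} and Theorem~\ref{thm:known}(i).

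Let $g,h\colon\alg{E}\to\alg{C}$ agree on $B\cap E$, where $\alg{C}\in\Vop(\alg{E})$ is SI. By J\'onsson's Theorem and Lemma~\ref{lem:constr}(iii), $\alg{S}[\alg{C}]\in\Vop(\alg{S}[\alg{E}])$. The extensions of $g$ and $h$ in Lemma~\ref{lem:constr}(ii) agree on $B$, so $g=h$. Thus $B\cap E$ is $\Vop(\alg{E})$-epic in $\alg{E}$, whence $E\subseteq B$.
\end{proof}

\begin{theorem}\label{thm:split}
Let $\alg{A}$ be a split chain, where $\alg{D}_A$ is negatively generated and $\alg{E}_A$ is balanced. Then $\alg{A}$ is balanced.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:core} and~\ref{lem:rigorous}, we may assume that $\alg{A}=\alg{A}^\circ$. Write $D$ for $D_A$, and put $O=A\setminus(D\cup\neg D)$. Suppose that $\alg{B}$ is a $\Vop(\alg{A})$-epic proper subalgebra of $\alg{A}$. By Lemma~\ref{lem:onto}, $B$ meets every $F$-class. As $\alg{A}$ is split, it follows that $O\subseteq B$, so $D\not\subseteq B$. Hence there is a negative element $a\in D\setminus B$. Define
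\[
X=\{x\in D: a\in\{x,x^*,x^{**}\}\},\quad D_1=D\setminus X,\quad A_1=O\cup D_1\cup\neg D_1.
\]
Then $B\subseteq A_1$, because $a\notin B$.

We claim that $A_1$ is a subuniverse of $\alg{A}$. The set $D_1$ contains $e$ and is closed under $^*$. By Theorem~\ref{thm:known}(ii), $\alg{D}_A$ is an idempotent chain, so $xy\in\{x,y\}$ and $x\to y\in\{x^*,y\}$ for all $x,y\in D$ (\cite{Raf07}; see \cite[Thm.~6.1]{WR24}). So $D_1$ is a subuniverse of $\alg{D}_A$, and $D_1\cup\neg D_1\cup\{\zero,\one\}$ is a subuniverse of $\alg{A}$, by Lemmas~\ref{lem:parts} and~\ref{lem:constr}(i). It remains to consider products $xy$ with $x\in O$. Choose $z\in B\cap y/F$ and, by \eqref{eq:cong}, a negative $c\in F$ with $cy=cz$. We have $cx=x$, because $x/F=\{x\}$. Therefore $xy=xcy=xcz=xz\in B$. This proves the claim.

Let $J=X\cap A^-$. It consists of $a$ and the negative $x\in D$ with $x^{**}=a$. As $^{**}$ is a closure operator, $J$ is convex, with greatest element $a$. Consequently,
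\[
G=\{x\in A:x>a\}\qquad\text{and}\qquad H=G\cup J
\]
are deductive filters of $\alg{A}$, and $G\cap A_1=H\cap A_1$. So the canonical maps $q\colon\alg{A}\to\alg{A}/G$ and $p\colon\alg{A}\to\alg{A}/H$ have the same kernel on $A_1$.

Each negative element of $D$ lies in $D_1$ or in $J$, and $p[J]=\{e\}$. The subuniverse $p[A_1]$ therefore contains the images of all negative elements of $D$. Hence it contains $p[D]$ and $p[\neg D]$, as well as $p[O]$, so it is all of $A/H$. It follows that there is a homomorphism $k\colon\alg{A}/H\to\alg{A}/G$ with $k(p(x))=q(x)$ for all $x\in A_1$. Now $k\circ p$ and $q$ agree on $B$, but $k(p(a))=e\ne q(a)$, a contradiction.
\end{proof}

The last step, in which one quotient is embedded into another, follows the pattern of \cite[Thm.~6.11]{WR24}. Combining Theorem~\ref{thm:split} with Theorem~\ref{thm:known}(i) and Lemmas~\ref{lem:balanced} and~\ref{lem:necessary}, we obtain an exact criterion.

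\begin{corollary}\label{cor:split}
Let $\cl{K}$ be a variety of semilinear De Morgan monoids whose non-idempotent chains are split. Then $\cl{K}$ has the hereditary ES property iff, for each such chain $\alg{A}$, the algebra $\alg{D}_A$ is negatively generated and $\alg{E}_A$ is balanced.
\end{corollary}

Let $\cl{L}$ be a variety of semilinear De Morgan monoids containing $\alg{C}_4$. Let $\cl{C}(\cl{L})$ consist of the Sugihara chains and the split chains $\alg{A}$ with $\alg{D}_A\in\cl{GSM}$ and $\alg{E}_A\in\cl{L}$. Define $\Wop(\cl{L})=\Vop(\cl{C}(\cl{L}))$. By Theorem~\ref{thm:known}(iii) and Lemma~\ref{lem:parts},
\[
\cl{N}=\Wop(\Vop(\alg{C}_4))\subseteq\Wop(\cl{L}).
\]

\begin{corollary}\label{cor:W}
The chains in $\Wop(\cl{L})$ are just the members of $\cl{C}(\cl{L})$. In particular, $\Wop(\cl{L})$ and $\cl{L}$ have the same simple non-idempotent members. If $\cl{L}$ has the hereditary ES property, then so does $\Wop(\cl{L})$.
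\end{corollary}

\begin{proof}
By J\'onsson's Theorem and Corollary~\ref{cor:split}, it suffices to show that $\cl{C}(\cl{L})$ is closed under $\Hop$, $\Sop$ and $\Puop$. The Sugihara chains are closed under these operators. An ultraproduct of non-idempotent members stays in $\cl{C}(\cl{L})$, because $A^\circ$, $D_A$ and the congruence of $F$ are first order definable.

Now let $\alg{A}\in\cl{C}(\cl{L})$ be non-idempotent. A subalgebra $\alg{B}$ of $\alg{A}$ is non-idempotent, and its $F$-classes are the non-empty intersections of $B$ with those of $\alg{A}$. So $\alg{B}$ is split, while $\alg{D}_B$ and $\alg{E}_B$ embed into $\alg{D}_A$ and $\alg{E}_A$.

Lastly, let $\alg{B}=\alg{A}/G$ for a deductive filter $G$. If $\zero\in G$, then $\alg{B}$ is idempotent, by Lemma~\ref{lem:core}. Otherwise $G\cap A^\circ\subseteq F$, and the $F$-classes of $\alg{B}$ are the images of those of $\alg{A}$. Then $\alg{B}$ is split, $\alg{D}_B\in\Hop(\alg{D}_A)$ and $\alg{E}_B\cong\alg{E}_A$.
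\end{proof}

\section{Infinite Simple Algebras}

We now supply varieties $\cl{L}\not\subseteq\cl{N}$ to which Corollary~\ref{cor:W} applies. By Theorem~\ref{thm:converse}, they must have infinite simple members and violate $x^3=x^4$.

A \emph{marked chain} $\mathcal{Z}$ is a totally ordered set $Z$, possibly empty, in which each $k$ has an immediate successor $k+1$ and an immediate predecessor $k-1$, together with a function $\chi\colon Z\to\{0,1\}$. Substructures and embeddings are understood to respect the order, $\chi$ and the operations $\pm1$. The \emph{words} of $\mathcal{Z}$ are the finite strings $\chi(k)\chi(k+1)\dots\chi(k+m)$. For $s\colon\Z\to\{0,1\}$, let $\mathcal{Z}_s$ be the integers with $\chi=s$. Its words are also called the words of $s$.

Given $\mathcal{Z}$, let $L$ consist of distinct symbols $n_k$ and $p_k$, for $k\in Z$, ordered so that $n_k<n_j<p_j<p_k$ whenever $j<k$. Define a commutative operation $\diamond$ on $L$ by the following table, in which $j\le k$.
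\[
\begin{array}{c|cccc}
 & j=k & j=k-1 & j=k-2 & j<k-2\\ \hline
p_k\diamond p_j & n_{k+1} & n_{k+1-\chi(k)} & n_k & n_k\\
n_k\diamond n_j & p_{k+1} & p_{k+1} & p_k & p_k\\
n_k\diamond p_j & p_{k-2+\chi(k)} & p_{k-1+\chi(k)} & p_k & p_k\\
p_k\diamond n_j & p_{k-2+\chi(k)} & n_{k-2} & n_{k-1} & n_k
\end{array}
\]

\begin{definition}
The algebra $\alg{E}(\mathcal{Z})$ is defined on the chain
\[
\zero<e<L<L'<f<\one,
\]
where $L'$ is an inverted copy of $L$. The operation $\neg$ exchanges $\zero$ with $\one$, $e$ with $f$, and each $x\in L$ with $x'$. Fusion is commutative, with neutral element $e$ and absorbing element $\zero$. For $x,y\in L$, we set
\[
xy=(x\diamond y)'\qquad\text{and}\qquad xy'=f\ \text{ if }x\le y.
\]
All other products of two elements strictly above $e$ are $\one$. We write $\alg{E}_s$ for $\alg{E}(\mathcal{Z}_s)$.
\end{definition}

The empty marked chain yields $\alg{C}_4$.

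\begin{lemma}\label{lem:Es}
For each $s$, the algebra $\alg{E}_s$ is a simple non-idempotent De Morgan chain, in which $x^4=\one$ for all $x>e$.
\end{lemma}

\begin{proof}
We first show that the relation $z\le x\diamond y$ is symmetric in $x,y,z$. Identify $p_k$ with the real number $2^{k+1}$ and $n_k$ with $-3\cdot2^k$. This respects the order. For the pairs $x,y$ in the table above, $-(x+y)/2^k$ takes the following values, or lies in the indicated interval.
\[
\begin{array}{c|cccc}
 & j=k & j=k-1 & j=k-2 & j<k-2\\ \hline
p_k,\,p_j & -4 & -3 & -5/2 & [-9/4,-2)\\
n_k,\,n_j & 6 & 9/2 & 15/4 & (3,27/8]\\
n_k,\,p_j & 1 & 2 & 5/2 & [11/4,3)\\
p_k,\,n_j & 1 & -1/2 & -5/4 & (-2,-13/8]
\end{array}
\]
On the same scale, $n_{k+1},\dots,n_{k-3}$ are $-6,-3,-3/2,-3/4,-3/8$, and $p_{k-2},\dots,p_{k+2}$ are $1/2,1,2,4,8$. Comparing the tables, we see that $x\diamond y$ is the greatest element of $L$ strictly below $-(x+y)$, with one exception. If $s(k)=1$ and $x,y$ are two distinct members of $\{p_{k-1},p_k,n_k\}$, then $x\diamond y$ is the third member, which equals $-(x+y)$. Hence $z\le x\diamond y$ iff
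\[
x+y+z<0,\quad\text{or}\quad\{x,y,z\}=\{p_{k-1},p_k,n_k\}\text{ for some $k$ with }s(k)=1.
\]
This condition is symmetric.

For associativity, it suffices to show that $(xy)z$ is symmetric in $x,y,z$ when all three are strictly above $e$. If all three lie in $L$, then $(xy)z$ is $f$ when $z\le x\diamond y$, and $\one$ otherwise. If not, then $(xy)z=\one$.

Inspection of the definition shows that $uv\le f$ iff $u\le\neg v$, for all $u,v$. So both sides of \eqref{eq:inv} are equivalent to $xy\cdot\neg z\le f$, and $\alg{E}_s$ is an IRL. The remaining claims are clear from the definition of fusion and the fact that $\zero$ is the only element below $e$.
\end{proof}

\begin{lemma}\label{lem:functor}\
\begin{enumerate}
\item An ultraproduct of algebras $\alg{E}(\mathcal{Z}_i)$ is isomorphic to $\alg{E}(\mathcal{Z})$, where $\mathcal{Z}$ is the corresponding ultraproduct of the non-empty marked chains $\mathcal{Z}_i$.
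\item The subalgebras of $\alg{E}(\mathcal{Z})$ are the algebras $\alg{E}(\mathcal{Y})$, where $\mathcal{Y}$ is a substructure of $\mathcal{Z}$.
\item The embeddings $\alg{E}(\mathcal{Y})\to\alg{E}(\mathcal{Z})$ are the maps induced by embeddings $\mathcal{Y}\to\mathcal{Z}$.
\item Each nontrivial chain in $\Vop(\alg{E}_s)$ is isomorphic to $\alg{E}(\mathcal{Z})$ for a substructure $\mathcal{Z}$ of an ultrapower of $\mathcal{Z}_s$. All words of such a $\mathcal{Z}$ are words of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \L o\'s' Theorem. The table shows that substructures give subalgebras, and that embeddings give embeddings. For the converses, note that $x\diamond y=\neg(xy)$ and
\begin{equation}\label{eq:gen}
n_k\diamond n_k=p_{k+1},\qquad p_k\diamond p_k=n_{k+1},\qquad p_{k+1}\diamond n_k=n_{k-1}.
\end{equation}
So a subalgebra containing $n_k$ contains $n_{k-1}$ and $n_{k+2}$. It follows that a subalgebra containing $n_k$ or $p_k$ contains $n_{k+i}$ and $p_{k+i}$ for all $i\in\Z$. This proves (ii).

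We have $L=\{x:e<x\text{ and }x^2<f\}$, and the elements $n_k$ are those $x\in L$ with $x<x\diamond x$. So an embedding of algebras sends each $n_k$ to some $n_{\pi(k)}$, where $\pi$ is an order embedding. By \eqref{eq:gen}, $\pi$ preserves $\pm1$, and $p_k$ is sent to $p_{\pi(k)}$. Also, $\pi$ preserves $\chi$, because $\chi(k)=1$ iff $p_k\diamond p_{k-1}=n_k$. This proves (iii).

The subalgebras of ultrapowers of $\alg{E}_s$ are simple, so (iv) follows from (i), (ii) and the theorems of J\'onsson and \L o\'s.
\end{proof}

A function $s\colon\Z\to\{0,1\}$ is \emph{uniformly recurrent} if each of its words occurs within all of its sufficiently long words.

\begin{theorem}\label{thm:recurrent}
If $s$ is uniformly recurrent, then $\Vop(\alg{E}_s)$ has the hereditary ES property.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:balanced}, it suffices to show that $\alg{A}=\alg{E}(\mathcal{Z})$ is balanced, where $\mathcal{Z}$ is as in Lemma~\ref{lem:functor}(iv). Let $\alg{E}(\mathcal{Y})$ be a proper subalgebra, and choose $k\in Z\setminus Y$. The convex set $\Gamma=\{k+i:i\in\Z\}$ is disjoint from $Y$.

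For $m\in\omega$, the string $\chi(k-m)\dots\chi(k+m)$ is a word of $s$. So is $\chi(k+1)\dots\chi(k+l)$, for every $l\ge1$. By uniform recurrence, there is an integer $d_m>0$ such that
\[
\chi(k+i+d_m)=\chi(k+i)\quad\text{whenever }|i|\le m.
\]
Let $\pi_m$ be the permutation of $Z$ that adds $d_m$ to the elements of $\Gamma$ and fixes all others. It preserves the order and $\pm1$. For each $j\in Z$, we have $\chi(\pi_m(j))=\chi(j)$ for all large $m$. So $j\mapsto\langle\pi_m(j):m\in\omega\rangle/\U$ embeds $\mathcal{Z}$ into $\mathcal{Z}^\omega/\U$. This map agrees with the diagonal embedding on $Y$, but not at $k$.

By Lemma~\ref{lem:functor}, we obtain two different embeddings of $\alg{A}$ into $\alg{A}^\omega/\U$ that agree on $\alg{E}(\mathcal{Y})$. So $\alg{E}(\mathcal{Y})$ is not $\Vop(\alg{A})$-epic.
\end{proof}

\begin{theorem}\label{thm:continuum}
There are $2^{\aleph_0}$ pairwise incomparable varieties of semilinear De Morgan monoids, each of which properly contains $\cl{N}$, satisfies $x^4=x^5$ and has the hereditary ES property.
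\end{theorem}

\begin{proof}
For each irrational $\alpha\in(0,1)$, the Sturmian sequence
\[
s_\alpha(k)=\lfloor(k+1)\alpha\rfloor-\lfloor k\alpha\rfloor
\]
is uniformly recurrent \cite{MH40}. So $\cl{K}_\alpha=\Wop(\Vop(\alg{E}_{s_\alpha}))$ has the hereditary ES property, by Theorem~\ref{thm:recurrent} and Corollary~\ref{cor:W}. It contains $\cl{N}$. It also contains $\alg{E}_{s_\alpha}$, whose negative elements generate only $\alg{C}_4$.

Let $\alg{A}\in\cl{K}_\alpha$ be a non-idempotent chain. An element of $A$ is idempotent if it lies outside $A^\circ$ or in $D_A\cup\{\zero\}$. Any other element $x$ satisfies $x/F>e$, whence $x^4=\one=x^5$, by Lemmas~\ref{lem:Es} and~\ref{lem:parts}. So $\cl{K}_\alpha$ satisfies $x^4=x^5$.

Suppose that $\cl{K}_\alpha\subseteq\cl{K}_\beta$. Then $\alg{E}_{s_\alpha}\in\Vop(\alg{E}_{s_\beta})$, by Corollary~\ref{cor:W}. So every word of $s_\alpha$ is a word of $s_\beta$, by Lemma~\ref{lem:functor}(iii) and (iv). The entries of a word of $s_\alpha$ of length $m$ have a sum that differs from $m\alpha$ by less than $1$, and likewise for $\beta$. Hence $m|\alpha-\beta|<2$ for all $m$, i.e., $\alpha=\beta$.
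\end{proof}

Finally, no other variety can take over the role that $\cl{GSM}$ plays in Theorem~\ref{thm:dunn}.

\begin{theorem}\label{thm:nomax}
Every variety of semilinear De Morgan monoids with the hereditary ES property is properly contained in another such variety.
\end{theorem}

\begin{proof}
Suppose that $\cl{K}$ is maximal among these varieties. For $m\in\omega$, let $t_m$ be the characteristic function of $(m+1)\Z$. It is periodic, hence uniformly recurrent. By Theorem~\ref{thm:recurrent} and Lemma~\ref{lem:balanced}, the join of $\cl{K}$ and $\Vop(\alg{E}_{t_m})$ has the hereditary ES property, so $\alg{E}_{t_m}\in\cl{K}$.

Let $t$ be the characteristic function of $\{0\}$. The diagonal map embeds $\mathcal{Z}_t$ into $\prod_{m\in\omega}\mathcal{Z}_{t_m}/\U$, so $\alg{E}_t\in\cl{K}$, by Lemma~\ref{lem:functor}. We show that $\alg{E}_t$ is not balanced, which is a contradiction.

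By Lemma~\ref{lem:functor}(iv), each SI member of $\Vop(\alg{E}_t)$ is isomorphic to some $\alg{E}(\mathcal{Z})$ in which $\chi$ takes the value $1$ at most once. A homomorphism $\alg{E}_t\to\alg{E}(\mathcal{Z})$ is an embedding, because $\alg{E}_t$ is simple and $e\ne f$ in $\alg{E}(\mathcal{Z})$. It is therefore induced by an embedding $\mathcal{Z}_t\to\mathcal{Z}$. There is at most one of these, since the image of $0$ is prescribed. Thus $\alg{C}_4$ is a $\Vop(\alg{E}_t)$-epic proper subalgebra of $\alg{E}_t$.
\end{proof}

\end{document}
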